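# Holomorphic motivic spectra on arbitrary stacks, and their comparison with topology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Magen constructed a stable motivic homotopy theory $\mathrm{SH}^{\rm hol}$ for complex analytic stacks with finite stabilizers, using $\mathbb C$ as the interval. We extend it, with its universal property, to all stacks on complex spaces. We then compute it on every quotient by a finite group. In particular, $\mathrm{SH}^{\rm hol}(X)$ is the category of sheaves of spectra on $X$, and $\mathrm{SH}^{\rm hol}(BG)$ is the category of genuine $G$-spectra. The key step, proved by Oka theory, is that the unit disc becomes contractible after one suspension. For reductive groups we show that Magen's description by representation spheres can fail. It holds after a refinement of the topology that changes nothing for finite groups, and the value on $BG$ is then genuine spectra for a maximal compact subgroup.

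## 1. Introduction

### 1.1. Setting

Categories are ∞-categories, and $\mathcal S$ is the category of spaces. Complex spaces are Hausdorff and second countable, and need not be reduced. Let $\mathrm{Stk}$ be the category of all sheaves of spaces on complex spaces. A *reductive group* is the complexification of a compact Lie group, so finite groups are included. Actions and representations of complex groups are holomorphic, and $X/G$ is the quotient stack. The open unit disc is $\mathbb D$.

We use the language of [M1]. A *pullback context* is a category $\mathcal C$ with a class of *quasi-admissible* maps that contains the equivalences and is closed under composition and base change. Write $\mathcal C_S\subseteq\mathcal C_{/S}$ for the full subcategory of quasi-admissible maps. In $\mathrm{Stk}$ these are the representable submersions. A functor $u:\mathcal B\to\mathcal C$ is *anodyne* if it preserves quasi-admissible maps and their base changes, and each $\mathcal B_T\to\mathcal C_{uT}$ is an equivalence.

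A *pullback formalism* is a functor $D:\mathcal C^{\rm op}\to\mathrm{CAlg}(\mathrm{Pr}^L)$ such that, for quasi-admissible $f$, the functor $f^*$ has a left adjoint $f_\sharp$ satisfying base change and the projection formula. Morphisms must commute with the $f_\sharp$. This defines a category $\mathrm{PF}(\mathcal C)$. Put $[Y]=f_\sharp1$ for $f:Y\to S$. For a vector bundle $E$ and pointed $D$, put $\mathrm{Th}(E)=[E]/[E\setminus0]$.

We consider two topologies $\tau$ on $\mathrm{Stk}$.

* **Nis** is Magen's topology. Its covers are generated under composition by open covers and by pairs $\{U\to S,\ \tilde S\to S\}$, where $U$ is open and $\tilde S\to S$ is a representable local biholomorphism that is invertible away from $U$. We read this in the sense that is stable under base change: the fibre over every point outside $U$ is a single point.
* **fix** has as covers the families of representable submersions $\{Y_i\to S\}$ such that every map $BH\to S$, with $H$ reductive, lifts to some $Y_i$.

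Call a pointed pullback formalism $D$ *$\tau$-motivic* if:

1. $D$ satisfies $\tau$-descent;
2. pullback along any torsor under a vector bundle is fully faithful;
3. $\mathrm{Th}(E)$ is $\otimes$-invertible for every vector bundle $E$.

Let $\mathrm H_\tau(S)$ be the category of $\tau$-sheaves on $\mathrm{Stk}_S$ that invert vector bundle torsors. Let $\mathrm H_{\tau,\bullet}(S)$ be its category of pointed objects. By [M1, Theorem 2.4.1, Corollary 3.2.4, Proposition 4.2.2], $\mathrm H_{\tau,\bullet}$ is a pullback formalism. A pointed pullback formalism receives a morphism from it exactly when it satisfies (1) and (2), and the morphism is then essentially unique.

### 1.2. Previous results

The main theorem of [M1] (Theorem 5.3.10) concerns stacks that are Nis-covered by quotients $X/G$ with $G$ **finite** and $X$ reduced. It constructs the initial Nis-motivic formalism $\mathrm{SH}^{\rm hol}$ on these stacks. It also shows that
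$$\mathrm{SH}^{\rm hol}(X/G)\simeq \mathrm H_{\mathrm{Nis},\bullet}(X/G)\big[\mathrm{Th}(V)^{-1}: V\in\mathrm{Rep}(G)\big].\tag{1.1}$$

The sequel [M2] constructs six operations and a Betti realization out of $\mathrm{SH}^{\rm hol}$. Its proper maps are those generated by embeddings and projective bundles. The 2026 paper [M3] proves the localization theorem for stacks that are locally finite quotients, without assuming reducedness. To my knowledge, $\mathrm{SH}^{\rm hol}$ has not been constructed for general stabilizers, and it has not been computed even over a point.

Comparison theorems are known for other intervals. Ayoub [A] showed that with $\mathbb D$ as the interval one obtains ordinary sheaves on a complex space. Cnossen [C1] recovered genuine equivariant spectra from differentiable stacks with $\mathbb R$ as the interval. These results do not apply to $\mathrm{SH}^{\rm hol}$, because homotopy theory based on $\mathbb C$ detects hyperbolicity [BT].

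### 1.3. New results

**Theorem A (all stacks).** For $\tau\in\{\mathrm{Nis},\mathrm{fix}\}$ there is an initial $\tau$-motivic pullback formalism $\mathrm{SH}_\tau$ on all of $\mathrm{Stk}$.

1. It remains initial on every full anodyne subcontext. In particular, $\mathrm{SH}^{\rm hol}:=\mathrm{SH}_{\rm Nis}$ extends Magen's formalism.
2. $\mathrm{SH}_\tau(S)$ is stable. It is generated under colimits by the objects $p_\sharp(\mathrm{Th}(E)^{-1})$, with $p:Y\to S$ a representable submersion and $E$ a vector bundle on $Y$.
3. There is a morphism $\mathrm{SH}^{\rm hol}\to\mathrm{SH}_{\rm fix}$. It is an equivalence on stacks that are Nis-covered by quotients of complex spaces by finite groups.

For a compact Lie group $K$, let $\mathcal S^K$ and $\mathrm{Sp}^K$ denote genuine $K$-spaces and genuine $K$-spectra. For a finite group $G$ acting on $X$, let $\mathrm{Et}_G(X)$ be the site of equivariant local homeomorphisms $Y\to X$, with $Y$ Hausdorff and second countable, and with invariant open covers. Let $\mathrm{Shv}_G(X)$ be its category of sheaves. It depends only on the topological $G$-space $X$, and $\mathrm{Shv}_G(\mathrm{pt})=\mathcal S^G$.

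**Theorem B (finite groups).** For a finite group $G$ acting on a complex space $X$, there is a symmetric monoidal equivalence, natural in $X$,
$$\mathrm{SH}^{\rm hol}(X/G)\simeq \mathrm{Shv}_G(X)\otimes_{\mathcal S^G}\mathrm{Sp}^G .$$
In particular, $\mathrm{SH}^{\rm hol}(X)\simeq\mathrm{Shv}(X;\mathrm{Sp})$ and $\mathrm{SH}^{\rm hol}(BG)\simeq\mathrm{Sp}^G$.

Thus on complex spaces the Betti realization, that is, the unique morphism $\mathrm{SH}^{\rm hol}\to\mathrm{Shv}(-;\mathrm{Sp})$, is an equivalence. So $\mathrm{SH}^{\rm hol}$ inherits proper base change for *all* proper holomorphic maps of complex spaces.

**Theorem C (reductive groups).** Let $G$ be reductive, with maximal compact subgroup $K$.

1. For every complex $G$-space $X$,
$$\mathrm{SH}_{\rm fix}(X/G)\simeq\mathrm H_{\mathrm{fix},\bullet}(X/G)[\mathrm{Th}(V)^{-1}:V\in\mathrm{Rep}(G)].$$
2. There is a symmetric monoidal equivalence $\mathrm{SH}_{\rm fix}(BG)\simeq\mathrm{Sp}^K$. It sends $[Y/G]$ to $\Sigma^\infty_+Y$ for every complex $G$-manifold $Y$.
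3. Part (1) is false for the Nis topology. The canonical functor in (1.1) is not an equivalence for $G=\mathrm{SL}_3(\mathbb C)$ and $X=G/\mathrm{SL}_3(\mathbb Z)$.

The computations rest on the following result, in which the number of suspensions is optimal.

**Theorem D (the disc).** In $\mathrm H_{\mathrm{Nis},\bullet}(\mathrm{pt})$, the disc $\mathbb D$ is not contractible, but $\Sigma\mathbb D$ is. Moreover, $\Omega F$ is a constant sheaf for every object $F$ of this category.

I do not compute $\mathrm{SH}_{\rm Nis}(BG)$ for infinite $G$, and I do not construct six operations for infinite stabilizers.

## 2. Formal inversions always exist

The construction in [M1, Theorem 4.1.16] needs a local lifting hypothesis on the objects to be inverted. This is the source of the restriction on stabilizers. A related existence question is raised in [C2, §2.3]. We show that no lifting hypothesis is needed.

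**Theorem 2.1.** Let $\mathcal C$ be a locally small pullback context with every $\mathcal C_S$ small. Let $D\in\mathrm{PF}(\mathcal C)$. Let $A_S\subseteq D(S)$ be small sets of objects, stable under pullback up to equivalence. Let $\mathrm{Inv}(D,A)\subseteq\mathrm{PF}(\mathcal C)_{D/}$ be the full subcategory of morphisms that make all these objects invertible.

1. $\mathrm{Inv}(D,A)$ has an initial object $D[A^{-1}]$.
2. Its formation commutes with restriction along anodyne functors between such contexts.
3. $D[A^{-1}](S)$ is generated under colimits by the objects $p_\sharp(M\otimes a^{-1})$. Here $p:Y\to S$ is quasi-admissible, $M$ comes from $D(Y)$, and $a$ is a finite tensor product of objects of $A_Y$.

*Proof.* **Step 1: existence for small $\mathcal C$.** We use a presentability argument in the style of Drew and Gallauer [DG]. Choose an uncountable regular cardinal $\kappa$ with the following properties. Each $D(S)$ is $\kappa$-compactly generated. The $\kappa$-compact objects include the units and the $A_S$, and are preserved by $\otimes$, $f^*$ and $f_\sharp$. Such a $\kappa$ exists because only a small set of accessible functors is involved.

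Define $\mathrm{PF}_\kappa$ like $\mathrm{PF}(\mathcal C)$, but replace $\mathrm{Pr}^L$ by the category $\mathrm{Cat}_\kappa$ of small categories with $\kappa$-small colimits. The $\kappa$-compact objects form $D^\kappa\in\mathrm{PF}_\kappa$, and $D=\mathrm{Ind}_\kappa D^\kappa$.

The base change squares and the projection formula squares define a limit-preserving accessible functor
$$\mathrm{Fun}(\mathcal C^{\rm op},\mathrm{CAlg}(\mathrm{Cat}_\kappa))\longrightarrow\prod\mathrm{Fun}(\Delta^1,\mathrm{Fun}(\Delta^1,\mathrm{Cat})).$$
The category $\mathrm{PF}_\kappa$ is the preimage of $\prod\mathrm{Fun}(\Delta^1,\mathrm{Fun}^{\rm LAd}(\Delta^1,\mathrm{Cat}))$. By [HA, 4.7.4.18], $\mathrm{Fun}^{\rm LAd}(\Delta^1,\mathrm{Cat})$ is presentable and its inclusion is a right adjoint. Hence $\mathrm{PF}_\kappa$ is presentable [HTT, 5.5.3.18].

Consider the full subcategory of $(\mathrm{PF}_\kappa)_{D^\kappa/}$ where $A$ becomes invertible. It is closed under limits, because invertibility in a limit is checked componentwise. It is closed under filtered colimits, because morphisms preserve invertible objects. A full subcategory of a presentable category with these closure properties is presentable [RS]. So it has an initial object $E_0$.

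Put $E=\mathrm{Ind}_\kappa E_0$. The adjunctions extend to $E$, and base change and the projection formula can be checked on generators. Thus $E\in\mathrm{Inv}(D,A)$.

Let $F\in\mathrm{Inv}(D,A)$. By the universal property of $\mathrm{Ind}_\kappa$, morphisms $E\to F$ under $D$ are the same as morphisms $E_0\to F$ under $D^\kappa$ that preserve $\kappa$-small colimits. Here compatibility with $f_\sharp$ is again checked on generators.

Now $F$ is the directed union of its small full subformalisms $F_\beta$ that are closed under $\kappa$-small colimits and contain the image of $D^\kappa$ and the inverses of $A$. Every morphism from $E_0$ lands in some $F_\beta$. So the mapping space is a filtered colimit of the contractible spaces $\mathrm{Map}_{D^\kappa/}(E_0,F_\beta)$. Hence $E$ is initial.

**Step 2: restriction.** Let $u:\mathcal B\to\mathcal C$ be anodyne, with $\mathcal B$ small. For $E\in\mathrm{PF}(\mathcal B)$, form the right Kan extension
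$$(u_*E)(S)=\lim_{uT\to S}E(T).$$
Let $f:Y\to S$ be quasi-admissible. For each $uT\to S$ there is a unique $T_Y\in\mathcal B_T$ with $uT_Y=uT\times_SY$.

The functor $T\mapsto T_Y$ is right adjoint to the forgetful functor $\mathcal B_{/Y}\to\mathcal B_{/S}$. Indeed, lifts of $T'\to T$ to $T_Y$ are sections of $T'\times_TT_Y\to T'$. Since $u$ is anodyne, these are the $S$-maps $uT'\to Y$.

Right adjoints are cofinal, so $(u_*E)(Y)=\lim_{uT\to S}E(T_Y)$. By base change in $E$ and [HA, 4.7.4.18], $f^*$ has a left adjoint, computed componentwise:
$$(f_\sharp M)_T=(T_Y\to T)_\sharp M_{T_Y}.$$
This formula gives base change and the projection formula for $u_*E$. It also shows that $u_*$ preserves morphisms of pullback formalisms, and that the counit $u^*u_*E\to E$ is such a morphism. The unit $F\to u_*u^*F$ is one by base change in $F$.

So $u^*\dashv u_*$ is an adjunction between categories of pullback formalisms, and hence between the undercategories of $D$ and $u^*D$. Both functors preserve the condition that $A$ is invertible. Thus $u^*:\mathrm{Inv}(D,A)\to\mathrm{Inv}(u^*D,u^*A)$ is a left adjoint, and it preserves initial objects.

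**Step 3: large contexts.** The context $\mathcal C$ is the directed union of its small full anodyne subcontexts $\mathcal C_\alpha$. The category $\mathrm{Inv}(D,A)$ is the limit of the corresponding categories for the $\mathcal C_\alpha$. By Steps 1 and 2, these have initial objects that are preserved by the transition functors. This proves (1). Assertion (2) can be checked on small full anodyne subcontexts of the source, where it is Step 2.

**Step 4: generation.** The objects in (3) generate presentable full subcategories $E'(S)\subseteq D[A^{-1}](S)$. By base change and the projection formula, these are preserved by $f^*$, $f_\sharp$ and $\otimes$. So $E'\in\mathrm{Inv}(D,A)$. By initiality, the inclusion of $E'$ has a section. It is therefore an equivalence. ∎

## 3. Proofs of Theorems A and C(1)

**Lemma 3.1.** Let $H$ be finite, let $p:Y\to X$ be an $H$-equivariant submersion, and let $y\in Y^H$. Then a neighbourhood of $y$ is equivariantly isomorphic over $X$ to $X'\times B$. Here $X'$ is an invariant neighbourhood of $p(y)$, $B$ is an invariant ball in a representation, and $y$ corresponds to $(p(y),0)$.

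*Proof.* Let $V$ be the tangent space of the fibre at $y$. A product chart gives a germ $\psi:(Y,y)\to(V,0)$ whose derivative along the fibre is the identity. Average $\psi$ over $H$. Then $(p,\psi)$ is equivariant, and it is a local isomorphism by the inverse function theorem with parameters. For singular or non-reduced $X$, apply that theorem after embedding $X$ locally in some $\mathbb C^N$ and extending $\psi$. ∎

Let $G$ be reductive. A map $BH\to X/G$ is given by a homomorphism $H\to G$ and a point fixed by its image. So a fix-cover of $X/G$ is a family of equivariant submersions $Y_i\to X$ such that $\coprod Y_i^H\to X^H$ is surjective for every reductive subgroup $H\subseteq G$.

**Lemma 3.2.**

1. Every Nis-cover is a fix-cover.
2. For finite $G$, every fix-cover of $X/G$ is refined by an open cover.
3. A $\mathbb C$-invariant fix-sheaf inverts all vector bundle torsors.

*Proof.* (1) If the point of $BH$ lands in an open substack, so does $BH$. If it lands outside $U$ for a generating pair $\{U,\tilde S\}$, then $\tilde S\times_SBH\to BH$ has a single point as its fibre, and is an equivalence.

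(2) Lift $x\in X$ to a $G_x$-fixed point of some $Y_i$. Lemma 3.1 gives a $G_x$-equivariant section over a small neighbourhood $X'$. It induces a $G$-equivariant section over the open set $G\times_{G_x}X'$.

(3) An affine action of a reductive group has a fixed point, by averaging over a maximal compact subgroup. So a torsor $P\to Y$ is a fix-cover. Its pullback to each term of its own Čech nerve has a section. That pullback is therefore a vector bundle, and hence a $\mathbb C$-homotopy equivalence. Now apply descent. ∎

In particular, for finite $G$, both categories $\mathrm H_\tau(X/G)$ consist of the $\mathbb C$-invariant sheaves for invariant open covers on the category $\mathrm{Sub}_G(X)$ of equivariant submersions to $X$.

*Proof of Theorem A.* Apply Theorem 2.1 to $\mathrm H_{\tau,\bullet}$ and the Thom spaces of all vector bundles. This gives the initial object, and (1).

The generators in (2) come from Theorem 2.1(3), the projection formula, and the identity $\mathrm{Th}(E\oplus E')\simeq\mathrm{Th}(E)\otimes\mathrm{Th}(E')$. Since $\mathrm{Th}(\mathcal O)\simeq S^1\wedge\mathbb C^*$, the object $S^1$ is invertible. This gives stability.

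The morphism in (3) exists by Lemma 3.2(1). The stacks in (3) form a full anodyne subcontext. On it, every fix-covering sieve is Nis-locally a Nis-covering sieve, by Lemma 3.2(2). So the two topologies agree there, and (1) applies. ∎

*Proof of Theorem C(1).* Let $\mathcal B$ be the context of complex $G$-spaces, with the equivariant submersions as quasi-admissible maps. The functor $X\mapsto X/G$ is anodyne. Put
$$D'(X)=\mathrm H_{\mathrm{fix},\bullet}(X/G)[\mathrm{Th}(V)^{-1}:V\in\mathrm{Rep}(G)].$$
The objects $\mathrm{Th}(V)$ are pulled back from the terminal object of $\mathcal B$. They are symmetric: the cyclic permutation of $V^{\oplus3}$ is a product of elementary matrices, so it is $\mathbb C$-homotopic to the identity through automorphisms. For such a family, objectwise inversion is a pullback formalism and is the formal inversion [M1, Proposition 4.1.12]. By Theorem 2.1(2), it remains to show that $\mathrm{Th}(E)$ is invertible in $D'(X)$ for every $G$-vector bundle $E$ on $X$.

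For a representation $V$, let $P_V\to X$ be the bundle with fibres
$$\{(i:E_x\to V,\ r:V\to E_x)\ :\ ri=\mathrm{id}\}.$$
This is an equivariant submersion. Over $P_V$ the bundle $E$ is an equivariant summand of $V$, so $\mathrm{Th}(E)$ is invertible there.

If $H\subseteq G$ is reductive and $x\in X^H$, then the $H$-representation $E_x$ is a summand of the restriction of some $G$-representation $V$. This gives an $H$-fixed point of $P_V$ over $x$. Hence $\{P_V\to X\}_V$ is a fix-cover.

The unit of $D'(X)$ is therefore the colimit of the Čech nerve of this cover. By the projection formula, the pullbacks to the $P_V$ are jointly conservative and preserve internal homs. So the evaluation map $\mathrm{Th}(E)\otimes\underline{\mathrm{Hom}}(\mathrm{Th}(E),1)\to1$ is an equivalence. ∎

## 4. Disc-invariant sheaves for finite groups

This section is an equivariant version of Ayoub's comparison [A]. We use two facts about sheaves of spaces.

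* On a complex space, equivalences are detected on stalks, since the covering dimension is locally finite [HTT, 7.2.3.6 and 7.2.1.12].
* Pullback along $T\times\mathbb R\to T$ is fully faithful [HA, §A.2].

**Lemma 4.1.** Let $B\to A_0\to A_1\to\cdots$ be maps of spaces, with composites $s_n:B\to A_n$. Suppose that each $s_n$ has a retraction $r_n$, and that $A_n\to A_{n+1}$ is homotopic to $s_{n+1}r_n$. Then $B\to\operatorname{colim}A_n$ is an equivalence.

*Proof.* The colimit is that of $A_0\to B\to A_1\to B\to\cdots$. In this sequence the composites $B\to B$ are equivalences. ∎

Let $G$ be finite, and let $F$ be a presheaf on $\mathrm{Sub}_G(X)$. For $y\in Y$, let $F_{Y,y}$ be the colimit of $F$ over the invariant open neighbourhoods of $Gy$. This functor preserves colimits and inverts covering sieves. So it is unchanged by sheafification and preserves colimits of sheaves. It is a stalk on the orbit space $Y/\!/G$, which is a complex space. Hence these functors jointly detect equivalences of sheaves. The same statements hold on $\mathrm{Et}_G(X)$.

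Let $H=G_y$, and let $x\in X$ be the image of $y$. Small invariant neighbourhoods of $Gy$ have the form $G\times_HU$, so they map to $G\times_HX\in\mathrm{Et}_G(X)$. This gives a map
$$F_{G\times_HX,\,[1,x]}\longrightarrow F_{Y,y}.\tag{4.1}$$
Call $F$ *rigid* if all the maps (4.1) are equivalences.

Regard $\mathrm{Et}_G(X)$ as a full subcategory of $\mathrm{Sub}_G(X)$. Let $e^*$ be restriction of sheaves, and let $e_!$ be its left adjoint.

**Proposition 4.2.** The functor $e_!$ is fully faithful. For a sheaf $F$ on $\mathrm{Sub}_G(X)$, the following are equivalent:

* (a) $F$ is $\mathbb D$-invariant;
* (b) $F$ is rigid;
* (c) $F$ is in the image of $e_!$.

Such sheaves are also $\mathbb C$-invariant.

*Proof.* Looking at stalks shows that $e^*$ preserves colimits. The unit $\mathrm{id}\to e^*e_!$ is an equivalence on representables, and hence everywhere. So $e_!$ is fully faithful.

(a)⇒(b). By Lemma 3.1, the sets $G\times_H(X'\times2^{-n}B)$ form a basis of invariant neighbourhoods of $Gy$. Scalar multiplication
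$$\{|t|<2\}\times2^{-n-1}B\to2^{-n}B$$
is a disc homotopy between the inclusion and the zero map. By Lemma 4.1,
$$F(G\times_HX')\simeq\operatorname{colim}_nF(G\times_H(X'\times2^{-n}B)).$$
Now take the colimit over $X'$.

(c)⇒(b). If $F$ is represented by $Z\in\mathrm{Et}_G(X)$, both sides of (4.1) are the set $(Z_x)^H$. Rigid sheaves are closed under colimits.

(b)⇒(c). The counit $e_!e^*F\to F$ is a map of rigid sheaves, and it is an equivalence on $\mathrm{Et}_G(X)$. By (4.1), it is an equivalence on all stalks.

(b)⇒(a), and $\mathbb C$-invariance. Let $I$ be $\mathbb D$ or $\mathbb C$. By rigidity, the restriction of $F$ to $(Y/\!/G)\times I$ is the pullback of its restriction to $Y/\!/G$, as one checks on stalks. This pullback functor is fully faithful because $I$ is homeomorphic to $\mathbb R^2$. Hence $F(Y)\simeq F(Y\times I)$. ∎

Write $\mathrm H^{\mathbb D}(S)\subseteq\mathrm H_{\rm fix}(S)$ for the full subcategory of $\mathbb D$-invariant objects. It is a symmetric monoidal localization for the cartesian structure. For finite $G$ we have proved that
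$$\mathrm{Shv}_G(X)\simeq\mathrm H^{\mathbb D}(X/G).\tag{4.2}$$
This is natural in $X$, because the inclusion of sites commutes with base change. For $G=1$ and $X=\mathrm{pt}$, it says that the $\mathbb D$-invariant sheaves on complex manifolds are exactly the constant sheaves.

## 5. One suspension contracts the disc

In this section $\mathrm H=\mathrm H_{\rm Nis}(\mathrm{pt})$, the category of $\mathbb C$-invariant sheaves on complex manifolds. We use two theorems of complex analysis.

* **Oka principle with interpolation** [F, Theorem 5.4.4]. Let $Y$ be an Oka manifold, and let $Z$ be a closed complex subvariety of a Stein manifold $M$. A holomorphic map $Z\to Y$ that extends continuously to $M$ also extends holomorphically to $M$.
* **Kusakabe's theorem** [K]. For $n\ge2$, the complement of a compact polynomially convex subset of $\mathbb C^n$ is an Oka manifold.

The next lemma follows the method of Lárusson [L].

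**Lemma 5.1.** The image in $\mathrm H$ of an Oka manifold $Y$ is a constant sheaf.

*Proof.* Let $\mathbb A^n=\{t\in\mathbb C^{n+1}:\sum t_i=1\}$, and define the presheaf
$$\mathrm{Sing}\,Y(M)=|\mathcal O(M\times\mathbb A^\bullet,Y)|.$$
Each map $Y\to\mathcal O(-\times\mathbb A^n,Y)$ is a $\mathbb C$-homotopy equivalence. So $Y\to\mathrm{Sing}\,Y$ becomes an equivalence in $\mathrm H$.

Let $P$ be a polydisc centred at $0$. We claim that restriction to $0$,
$$\mathcal O(P\times\mathbb A^\bullet,Y)\to\mathcal O(\mathbb A^\bullet,Y),$$
is a trivial Kan fibration. A lifting problem for $\partial\Delta^n\subset\Delta^n$ is a map
$$f:Z=(P\times\partial\mathbb A^n)\cup(\{0\}\times\mathbb A^n)\to Y$$
that is holomorphic on each irreducible component. Here $\partial\mathbb A^n$ is the union of the hyperplanes $t_i=0$. We must extend $f$ holomorphically to $P\times\mathbb A^n$.

Locally, $Z$ is a union of coordinate subspaces. Let $\pi_j$ be the coordinate projections onto them, and put $\pi_J=\prod_{j\in J}\pi_j$. In a chart of $Y$, the sum $\sum_{J\ne\emptyset}(-1)^{|J|+1}f\circ\pi_J$ is a local holomorphic extension of $f$. So $f$ is holomorphic on $Z$.

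Scaling $P$ retracts $Z$ onto $\{0\}\times\mathbb A^n$, so $f$ is null-homotopic. By the homotopy extension theorem, $f$ extends continuously to $P\times\mathbb A^n$. The Oka principle now proves the claim.

It follows that the map from the constant presheaf with value $\mathrm{Sing}\,Y(\mathrm{pt})$ to $\mathrm{Sing}\,Y$ is an equivalence on polydiscs, and hence on stalks. So the sheafification of $\mathrm{Sing}\,Y$ is constant. By Proposition 4.2 it is already $\mathbb C$-invariant. ∎

Point $\mathbb D$ at $0$, and let $m_c:\mathbb D\to\mathbb D$ be multiplication by $c$. Put $\varepsilon=2/9$.

**Lemma 5.2.** The map $\Sigma m_\varepsilon:\Sigma\mathbb D\to\Sigma\mathbb D$ is null in $\mathrm H_\bullet$.

*Proof.* Let $U=\{|z|>1\}$. The manifold
$$Y=\mathbb C^2\setminus\overline{\mathbb D}^{\,2}=(U\times\mathbb C)\cup(\mathbb C\times U)$$
is Oka, by Kusakabe's theorem. The two open sets intersect in $U\times U$. So in $\mathrm H$, the manifold $Y$ is the pushout of $U\leftarrow U\times U\to U$, which is the join $U*U$.

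Identify $U$ with the punctured disc $\mathbb D^*$, pointed at $\tfrac12$. Then
$$Y\simeq T:=\Sigma(\mathbb D^*\wedge\mathbb D^*)\quad\text{in }\mathrm H.$$
By Lemma 5.1, $T$ is constant, and hence $\mathbb D$-invariant. Therefore
$$\mathrm{Map}_\bullet(\Sigma\mathbb D,T)=\Omega\,\mathrm{fib}\big(T(\mathbb D)\to T(\mathrm{pt})\big)\simeq *.$$

Define pointed maps
$$\iota:\mathbb D\to\mathbb D^*\wedge\mathbb D^*,\qquad t\mapsto\tfrac{1+t}{2}\wedge\left(-\tfrac12\right),$$
$$\mu:\mathbb D^*\wedge\mathbb D^*\to\mathbb D,\qquad z\wedge w\mapsto\tfrac49\left(z-\tfrac12\right)\left(\tfrac12-w\right).$$
The formula for $\mu$ takes values in $\mathbb D$ and vanishes on the wedge, so $\mu$ is well defined. We have $\mu\iota=m_\varepsilon$. Hence $\Sigma m_\varepsilon$ factors through $\Sigma\iota:\Sigma\mathbb D\to T$, which is null. ∎

*Proof of Theorem D.* By Liouville's theorem, the sheaf represented by $\mathbb D$ is $\mathbb C$-invariant. It is not terminal, so $\mathbb D$ is not contractible in $\mathrm H$.

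There is a splitting $\Sigma(\mathbb D_+)\simeq\Sigma\mathbb D\vee S^1$, natural in pointed maps. So by Lemma 5.2, $m_\varepsilon$ and $m_0$ induce homotopic self-maps of $\Sigma(\mathbb D_+)$.

Let $F\in\mathrm H_\bullet$. For any manifold $M$,
$$\Omega F(M\times\mathbb D)=\mathrm{Map}_\bullet(M_+\wedge\Sigma(\mathbb D_+),F).$$
Thus $m_\varepsilon$ and $m_0$ induce homotopic self-maps of this space. Apply this to one coordinate at a time. We find that each restriction map
$$\Omega F(\varepsilon^n\mathbb D^d)\to\Omega F(\varepsilon^{n+1}\mathbb D^d)$$
is homotopic to the map induced by the zero map.

By Lemma 4.1, the map from $\Omega F(\mathrm{pt})$ to the stalk of $\Omega F$ at $0\in\mathbb C^d$ is an equivalence for every $d$. So $\Omega F$ is rigid. By Proposition 4.2, it is constant and $\mathbb D$-invariant. Finally,
$$\mathrm{Map}_\bullet(\Sigma\mathbb D,F)=\mathrm{fib}\big(\Omega F(\mathbb D)\to\Omega F(\mathrm{pt})\big)\simeq*$$
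for every $F$. Hence $\Sigma\mathbb D\simeq*$. ∎

**Corollary 5.3.** For reductive $G$ and any complex $G$-space $X$, there is a natural symmetric monoidal equivalence
$$\mathrm{SH}_{\rm fix}(X/G)\simeq\mathrm H^{\mathbb D}(X/G)_\bullet[\mathrm{Th}(V)^{-1}:V\in\mathrm{Rep}(G)].$$

*Proof.* By Theorem D, the map $\mathbb D_+\to S^0$ becomes an equivalence after one suspension. By pullback, the same holds over any stack. So this map is inverted in the stable category $\mathrm{SH}_{\rm fix}(X/G)$.

The functor $\mathrm H_{\mathrm{fix},\bullet}(X/G)\to\mathrm H^{\mathbb D}(X/G)_\bullet$ is the initial morphism in $\mathrm{CAlg}(\mathrm{Pr}^L)$ that inverts this map. By Theorem C(1), the two sides therefore have the same universal property. ∎

## 6. Proofs of Theorems C(2) and B

Let $G$ be reductive, with maximal compact subgroup $K$. By Lemma 3.2(3), $\mathrm H^{\mathbb D}(BG)$ consists of the $\mathbb C$- and $\mathbb D$-invariant fix-sheaves on complex $G$-manifolds.

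For a representation $V$ of a reductive group $H$, choose homogeneous generators $p_i$ of $\mathbb C[V]^H$, of degrees $d_i>0$. Put
$$q(v)=\max_i|p_i(v)|^{1/d_i},\qquad V_r=\{q<r\},$$
with $q=0$ if there are no generators. For $H\subseteq G$, the manifold $G\times_HV_r$ is Stein, since it is cut out of the affine variety $G\times_HV$ by the inequalities $|p_i|<r^{d_i}$.

We use three known results.

* **Slice theorem** [Sn]. A Stein $G$-manifold $Y$ has a categorical quotient $\pi:Y\to Y/\!/G$, which is a Stein space. Each fibre contains a unique closed orbit $G/H$, and $H$ is reductive. If $V$ is the normal representation, then the fibre has a basis of $\pi$-saturated neighbourhoods isomorphic to the system $G\times_HV_r$, for small $r$.
* **Mostow's decomposition** [Mo]. Every reductive subgroup of $G$ is conjugate to $L^{\mathbb C}$ for some closed $L\subseteq K$. The map $K/L\to G/L^{\mathbb C}$ is a $K$-homotopy equivalence.
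* $\mathrm{Sp}^K$ is obtained from $\mathcal S^K_\bullet$ by formally inverting the representation spheres [GM, Appendix C].

The next proof uses Heinzner's idea of orbit convexity [H] and the minimal vectors of Kempf and Ness.

**Lemma 6.1.** Every complex $G$-manifold $Y$ has a fix-cover by Stein $G$-manifolds.

*Proof.* Let $y\in Y^H$, where $H=L^{\mathbb C}$, and put $V=T_yY$. Averaging a chart over $L$ gives an $L$-equivariant open embedding $\phi:B\to Y$ with $\phi(0)=y$. Here $B$ is the unit ball of an $L$-invariant Hermitian norm on $V$.

Suppose that $v$ and $hv$ both lie in $B$, with $h\in H$. Write $h=l\exp(i\xi)$, with $l\in L$ and $\xi\in\operatorname{Lie}L$. The function $t\mapsto\|\exp(it\xi)v\|^2$ is a sum of real exponentials with nonnegative coefficients, so it is convex. Hence $\exp(z\xi)v\in B$ for $0\le\operatorname{Im}z\le1$.

The identity $\phi(\exp(z\xi)v)=\exp(z\xi)\phi(v)$ holds for real $z$, and therefore on this strip. So $\phi(hv)=h\phi(v)$. Thus $\phi$ extends to an $H$-equivariant local biholomorphism $H\cdot B\to Y$.

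Next we show that $V_c\subseteq H\cdot B$ for some $c>0$. The set
$$N=\{w:\|hw\|\ge\|w\|\text{ for all }h\in H\}$$
is a closed cone. We have $q(w)=0$ exactly when $0\in\overline{Hw}$, so $q$ is positive on $N\setminus0$. By compactness and homogeneity, $q\ge c\|\cdot\|$ on $N$ for some $c>0$. Suppose $q(v)<c$, and let $w$ have minimal norm in $\overline{Hv}$. Then $w\in N$ and $q(w)=q(v)$. So $w\in B$, and the orbit $Hv$ meets $B$.

The map $G\times_HV_c\to Y$, $[g,v]\mapsto g\phi(v)$, is an equivariant submersion. The $H$-fixed point $[1,0]$ lies over $y$. Letting $H$ and $y$ vary gives the cover. ∎

**Lemma 6.2.** The orbits $G/H$, with $H$ reductive, generate $\mathrm H^{\mathbb D}(BG)$ under colimits.

*Proof.* By presentability, it suffices to show that a map $F\to F'$ is an equivalence if it is one on these orbits.

Let $Y$ be a Stein $G$-manifold. The stalks of the sheaf $W\mapsto F(\pi^{-1}W)$ on $Y/\!/G$ have the form $\operatorname{colim}_{r\to0}F(G\times_HV_r)$. Apply Lemma 4.1 to the homotopies $\{|t|<2\}\times V_{r/2}\to V_r$ given by scalar multiplication. It identifies this stalk with $F(G/H)$, naturally in $F$. So $F(Y)\simeq F'(Y)$.

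For general $Y$, take the cover of Lemma 6.1. Its iterated fibre products are closed submanifolds of products of Stein manifolds, since $Y$ is Hausdorff. They are therefore Stein, and descent finishes the proof. ∎

**Proposition 6.3.** Taking the underlying $K$-space induces an equivalence $R:\mathrm H^{\mathbb D}(BG)\to\mathcal S^K$.

*Proof.* Let $\Pi$ be the colimit-preserving functor on presheaves on complex manifolds that sends a manifold to its homotopy type. It inverts open covering sieves [HA, A.3.1]. So the natural map $F(\mathrm{pt})\to\Pi F$ is an equivalence when $F$ is a constant sheaf.

Define $R$ on presheaves on $G$-manifolds by colimit extension. For $L\subseteq K$ closed and $H=L^{\mathbb C}$, put
$$\rho_HF(M)=F(G/H\times M).$$
The functor $\rho_H$ preserves limits and colimits of presheaves. It sends a $G$-manifold $Y$ to the manifold $Y^H=Y^L$. Consequently
$$(RF)^L\simeq\Pi\rho_HF.$$

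For a fix-cover $\{Y_i\to Y\}$, the maps $Y_i^H\to Y^H$ are jointly surjective. They are submersions, because taking $H$-invariants is exact. So they generate an open covering sieve. It follows that $R$ inverts fix-covering sieves. It also inverts the projections $Y\times\mathbb C\to Y$ and $Y\times\mathbb D\to Y$. Hence $R$ descends to a colimit-preserving functor on $\mathrm H^{\mathbb D}(BG)$.

Let $F\in\mathrm H^{\mathbb D}(BG)$, and consider
$$F(G/H)\longrightarrow\mathrm{Map}_{\mathcal S^K}(G/H,RF)\longrightarrow(RF)^L.$$
The second map is evaluation at the base point, and is an equivalence by Mostow's decomposition.

The composite is the natural map $\rho_HF(\mathrm{pt})\to\Pi\rho_HF$. Indeed, both are transformations of colimit-preserving functors on presheaves, and they agree naturally on representables. The sheaf $\rho_HF$ is $\mathbb D$-invariant, so it is constant by Proposition 4.2. Hence the composite is an equivalence, and so is the first map.

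By Lemma 6.2, $R$ is fully faithful. Its image is closed under colimits and contains every $K/L$, so it is all of $\mathcal S^K$. ∎

*Proof of Theorem C(2).* The equivalence $R$ preserves products and sends $\mathrm{Th}(V)$ to $S^V$. Every real representation $W$ of $K$ is a summand of $W\otimes\mathbb C$, which extends to $G$. So inverting the spheres $S^V$ for $V\in\mathrm{Rep}(G)$ inverts all representation spheres of $K$. Now apply Corollary 5.3. ∎

*Proof of Theorem B.* Let $G$ be finite. Theorem A(3), Corollary 5.3 and (4.2) give
$$\mathrm{SH}^{\rm hol}(X/G)\simeq\mathrm{Shv}_G(X)_\bullet[\mathrm{Th}(V)^{-1}],$$
naturally in $X$.

For $X=\mathrm{pt}$, the equivalence (4.2) is inverse to $R$, because their composite preserves colimits and is the identity on the orbit category. So $\mathrm{Th}(V)$ corresponds to the pullback of $S^V\in\mathcal S^G_\bullet$. Pointing and formal inversion commute with base change in $\mathrm{CAlg}(\mathrm{Pr}^L)$, by their universal properties. The right-hand side is therefore $\mathrm{Shv}_G(X)\otimes_{\mathcal S^G}\mathrm{Sp}^G$. ∎

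## 7. Proof of Theorem C(3)

Let $G=\mathrm{SL}_3(\mathbb C)$, $\Gamma=\mathrm{SL}_3(\mathbb Z)$ and $X=G/\Gamma$. Then $X/G=B\Gamma$, and representable submersions to this stack are complex $\Gamma$-manifolds. Choose a proper normal subgroup $\Gamma'\subset\Gamma$ of finite index.

Let $\Lambda$ be $\Gamma$ or $\Gamma'$. It is finitely presented and Zariski dense in $G$. It is a lattice in $\mathrm{SL}_3(\mathbb R)$, so Margulis's theorem gives $H^1(\Lambda,W)=0$ for every finite-dimensional real or complex representation $W$ ([Ma]; see [St, Theorem 1]).

Consider the product-preserving functor
$$\Phi(Y)=(Y^\Gamma\to Y^{\Gamma'})\in\mathrm{Fun}(\Delta^1,\mathcal S).$$
We check that its colimit extension factors through $\mathrm H_{\rm Nis}(B\Gamma)$.

*Covers.* An equivariant local biholomorphism induces a local homeomorphism on $\Lambda$-fixed sets, since $\Lambda$ is finitely generated. Both kinds of generating Nis-covers are surjective on fixed points. So every Nis-cover induces a surjective local homeomorphism $\coprod Y_i^\Lambda\to Y^\Lambda$. The homotopy colimit of the Čech nerve of such a map is its target [DI].

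*Torsors.* An equivariant vector bundle torsor $P\to Y$ is the preimage of $1$ under an equivariant surjection of vector bundles $E\to\mathcal O$. Over $Y^\Lambda$, the fibres $E_y$ form a continuous family of representations of $\Lambda$.

The dimensions of $E_y^\Lambda$ and of the cocycle space $Z^1(\Lambda,E_y)$ are upper semicontinuous in $y$. Since $H^1$ vanishes, their sum is $\dim E_y$. So both are locally constant, and the spaces $E_y^\Lambda$ form a topological vector bundle on $Y^\Lambda$. It surjects onto the trivial line bundle, again because $H^1$ vanishes. Thus $P^\Lambda\to Y^\Lambda$ is a bundle of affine spaces, and hence a weak equivalence.

Composing with $\Sigma^\infty_+$, we obtain a colimit-preserving symmetric monoidal functor
$$\mathrm H_{\mathrm{Nis},\bullet}(B\Gamma)\to\mathrm{Fun}(\Delta^1,\mathrm{Sp}),\qquad\mathrm{Th}(W)\mapsto\big(S^{W^\Gamma}\to S^{W^{\Gamma'}}\big).$$
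Here the target has the pointwise tensor product.

If $V$ is a representation of $G$, then $V^\Gamma=V^{\Gamma'}$ by Zariski density. So the image of $\mathrm{Th}(V)$ is invertible, and the functor factors through the right-hand side of (1.1).

For $W=\mathbb C[\Gamma/\Gamma']$, the image of $\mathrm{Th}(W)$ is the null map $S^2\to S^{2[\Gamma:\Gamma']}$. Its tensor product with any arrow is null, whereas the unit is the identity of the sphere spectrum. So $\mathrm{Th}(W)$ is not invertible in the right-hand side of (1.1). It is invertible in $\mathrm{SH}^{\rm hol}(B\Gamma)$, by definition. ∎
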